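# On the renormalized volume of Einstein manifolds with cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Chern–Gauss–Bonnet formula for the renormalized volume beyond conformally compact manifolds. It holds on every complete even-dimensional Einstein manifold of negative scalar curvature that is conformal to a metric of finite volume with bounded curvature and curvature derivatives. The conformal infinity may be noncompact, and no model is prescribed for the cusps. The topological term is always an integer, and it is the Euler characteristic of the manifold if the curvature is negatively pinched outside a compact set. For hyperbolic manifolds our hypothesis is equivalent to geometric finiteness.

## 0. Introduction

A number of papers relate the renormalized volume $V$ of an even-dimensional conformally compact Einstein manifold $(X^{n+1},g)$ to its topology. After the work of Anderson [A] in dimension four and of Epstein [E] in constant curvature, Chang, Qing and Yang [CQY, Theorem 3.6] proved that
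$$
\int_X \mathcal W_{n+1}\,dv_g+c_nV(X,g)=\chi(X),\qquad c_n=(-1)^{\frac{n+1}2}\frac{\Gamma(\frac{n+2}2)}{\pi^{\frac{n+2}2}},\tag{0.1}
$$
for a local conformal invariant $\mathcal W_{n+1}$. Albin [Ab] gave a version in terms of the renormalized Pfaffian, and Case, Khaitan, Lin, Tyrrell and Yuan [CKLTY-1] found $\mathcal W_{n+1}$ explicitly. There are analogues for singular Yamabe metrics [GG] and for minimal submanifolds [CKLTY-2].

All these results assume conformal compactness, and so exclude cusps. The Gauss–Bonnet theory of Cheeger and Gromov ([CG-1], [CG-2], [CG-3]) allows general cusps, but has no conformal infinity. A cusp of intermediate rank belongs to neither setting, because it reaches the conformal infinity and makes it noncompact. For hyperbolic 3-manifolds with such cusps, a renormalized volume was defined by Guillarmou, Moroianu and Rochon [GMR].

In this note we replace conformal compactness by a single condition on the conformal class of $g$: it should contain a metric of finite volume with bounded curvature and curvature derivatives. That metric need not be complete. We do not assume that $X$ has a boundary at infinity, finite topology, or positive injectivity radius.

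In section 1 we show that the Einstein equation produces a conformal infinity with a uniform collar, and hence a renormalized volume. In section 2 we attach to $g$ an integer $\chi_*$, the Euler characteristic of suitable large compact pieces. In section 3 we prove (0.1) with $\chi_*$ on the right, in every even dimension, and deduce that $V$ depends only on $g$ (Theorem 3.2). In section 4 we prove that $\chi_*=\chi(X)$ under either of two conditions, each of which holds in the conformally compact case (Theorem 4.3). One of them is negative pinching outside a compact set. As a consequence, Epstein's formula holds for all geometrically finite hyperbolic manifolds of even dimension at least four, with cusps of any rank and any holonomy.

The integrand we use is that of [CKLTY-1], and the parity argument in section 3 follows [Ab] and [CQY]. For constructions of Poincaré–Einstein metrics with cusps we refer to Bahuaud and Rochon [BR] and to Li and Liu [LL].

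## 1. Conformally finite Einstein manifolds and renormalized volumes

Throughout, $n=2m-1\ge3$ is odd, and $(X^{n+1},g)$ is a complete connected manifold with $\operatorname{Ric}=-ng$. We call it **conformally finite** if there is a smooth function $\rho>0$ such that $\bar g=\rho^2g$ satisfies
$$
\operatorname{Vol}(\bar g)<\infty,\qquad \sup|\bar\nabla^k\overline{Rm}|_{\bar g}<\infty\quad\text{for each }k\ge0.\tag{1.1}
$$
The function $\rho$ may be unbounded, so the curvature of $g$ is not assumed bounded.

Smoothly conformally compact Einstein manifolds are conformally finite. So are those of finite volume and bounded curvature, with $\rho=1$, since the Einstein equation then bounds the derivatives of the curvature. Finitely many ends of both kinds may occur together.

For examples with noncompact conformal infinity, let $(B^k,h)$, $2\le k\le n$, be complete and noncompact, with finite volume, bounded curvature and $\operatorname{Ric}_h=-(k-1)h$. Then
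$$
g=dt^2+\sinh^2t\;g_{S^{n-k}}+\cosh^2t\;h
$$
is Einstein on $\mathbb R^{n+1-k}\times B$, and $g/\cosh^2t$ is the product of a hemisphere with $B$. Hyperbolic examples are treated in Corollary 4.4.

Assume from now on that (1.1) holds. Multiplying $\rho$ by a constant, we arrange that the Schouten tensor $\bar P$ and the Weyl tensor of $\bar g$ have norm at most $1$. Put
$$
v=\frac1\rho,\qquad \sigma=\frac{v^2-|\nabla v|_g^2}{2v}.
$$
The Schouten tensor of $g$ is $-g/2$. Its conformal transformation law gives
$$
\nabla^2v=\frac{v^2+|\nabla v|^2}{2v}\,g+v\bar P,\qquad |v\bar P|_g\le\frac1v,\tag{1.2}
$$
and, in terms of $\bar g$, the usual closed system for an Einstein scale:
$$
|d\rho|_{\bar g}^2=1-2\rho\sigma,\qquad \bar\nabla^2\rho=-\sigma\bar g-\rho\bar P,\qquad d\sigma=\bar P(\bar\nabla\rho,\cdot).\tag{1.3}
$$
In particular $|d\sigma|\le|d\rho|$.

**Lemma 1.1.** *The function $v$ is strictly convex on $\{v\ge2\}$. Fix $o\in X$ and let $v_0=\max\{2,v(o)\}$. At any point of a unit speed geodesic issuing from $o$ at which $v>v_0$, we have*
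$$
\dot v\ge0,\qquad v^2-\dot v^2\le2v_0v.
$$

*Proof.* Convexity is immediate from (1.2). Hence $\dot v\ge0$ from the last preceding time at which $v=v_0$. On that interval $s=(v^2-\dot v^2)/2v$ satisfies
$$
\dot s=\frac{\dot v}{v}\Big(\frac{v^2+\dot v^2}{2v}-\ddot v\Big)\le\frac{\dot v}{v^2}.
$$
So $s+1/v$ does not increase, and $s\le v_0/2+1/v_0\le v_0$. ∎

**Lemma 1.2.** *There is a constant $C$ with $|\sigma|\le C(1+\rho)$.*

*Proof.* Lemma 1.1 and the inequality $\sigma\le v/2$ give $\sigma\le v_0$. For the lower bound, suppose that $-\sigma>33(1+\rho)$ at some point $p$. We show that in this case $\sigma$ is bounded on $X$.

Where $\sigma<0$ we have $|\nabla\log\rho|_g>1$. By completeness, a gradient line of $\rho$, parametrized by $\rho\in(0,\infty)$, can be continued as long as $\sigma<0$. Along it $\sigma$ changes at rate at most $1$. Following the line from $p$ in the direction of increasing $\rho$, we therefore reach a point $q$ with $-\sigma(q)=32\rho(q)$ and $\rho_1:=\rho(q)>1$. The function $w=|\nabla v|$ satisfies $w^2=v^2-2v\sigma$, so $w(q)\ge8$.

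Let $\Sigma$ be the component through $q$ of the regular part of $\{\rho=\rho_1\}$, and use the metric $\rho_1^2g$. By (1.2), $w$ is $1$-Lipschitz on $\Sigma$, and the principal curvatures in the direction $\nabla v$ are at least $w/2-1/w$. Within intrinsic distance $4$ of $q$ we thus have $w\ge4$, and the principal curvatures are at least $7/4$. The ambient sectional curvatures along $\Sigma$ are at least $-2$. By the Gauss equation, $\Sigma$ has sectional curvature greater than $1$ in this ball. Myers' argument shows that $\Sigma$ is compact and lies within distance $\pi$ of $q$.

On $\Sigma$ we have $-\sigma=\rho_1(w^2-v^2)/2>7\rho_1$. So $\sigma$ stays negative and bounded on the gradient lines leaving $\Sigma$ in the direction of decreasing $\rho$. These lines fill a closed region $(0,\rho_1]\times\Sigma$ with boundary $\Sigma$.

The closure $D$ of the complement is complete, has $\operatorname{Ric}=-ng$, and has compact boundary of mean curvature at least $7n/4>n$ with respect to $g$. By the Riccati inequality, every inward normal geodesic stops minimizing the distance to $\Sigma$ within a fixed length. Hence $D$ is compact, and $\sigma$ is bounded on $X$. ∎

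Given a metric $\hat g$ on a manifold $M$, call a tensor on $[0,x_0]\times M$ *uniformly smooth* if it and each of its covariant derivatives are bounded for $dx^2+\hat g$.

**Proposition 1.3.** *There are a number $x_0>0$, an $n$-manifold $M$ (possibly empty, disconnected or noncompact), and a function $x>0$ such that $x^2g$ satisfies (1.1) and the following hold.*

(a) *$\{x\le x_0\}=(0,x_0]\times M$, and on this set*
$$
g=x^{-2}(dx^2+g_x).\tag{1.4}
$$
*The family $g_x$ is uniformly smooth up to $x=0$ and uniformly equivalent to $\hat g=g_0$. The metric $\hat g$ is complete and satisfies (1.1).*

(b) *On each $X_\epsilon=\{x\ge\epsilon\}$, the form $d\log x$ and each of its covariant derivatives are bounded for $x^2g$.*

*Proof.* Lemma 1.2 and repeated differentiation of (1.3) give
$$
|\bar\nabla^k\rho|_{\bar g}+|\bar\nabla^k\sigma|_{\bar g}\le C_k(1+\rho).\tag{1.5}
$$
If $\inf\rho>0$, take $x=\rho$ and $M=\emptyset$.

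Otherwise choose $\rho_0$ so small that $|d\rho|^2_{\bar g}\ge1/2$ on $\{\rho\le\rho_0\}$. The level set $M=\{\rho=\rho_0\}$ is complete. By (1.5), its induced metric $h$ has bounded curvature and curvature derivatives. Since $g$ is complete, the flow of $\zeta=\bar\nabla\rho/|d\rho|_{\bar g}^2$ identifies $\{\rho\le\rho_0\}$ with $(0,\rho_0]\times M$.

All $\bar g$-covariant derivatives of $\mathcal L_\zeta\bar g$ are bounded, and the flow time is at most $\rho_0$. Gronwall's inequality, applied inductively in the order of differentiation, shows that $\bar g$ is uniformly equivalent to $d\rho^2+h$ and has bounded derivatives with respect to it. Thus $\bar g$ and $\sigma$ extend uniformly smoothly to $\rho=0$.

As in [GL], the condition $|d\log(\rho e^\omega)|_g=1$ is the noncharacteristic equation
$$
2\langle d\rho,d\omega\rangle_{\bar g}+\rho|d\omega|_{\bar g}^2=2\sigma,\qquad\omega|_{\rho=0}=0.
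$$
Pull it back by the exponential maps of $h$, on tangent balls of a fixed small radius. In these charts the coefficients have uniform bounds, however collapsed $M$ may be. The method of characteristics gives solutions on half-balls of uniform size, with uniform bounds on each derivative. By uniqueness they descend to a uniformly smooth $\omega$ on a collar of fixed width.

Put $x=\rho e^{\phi(\rho)\omega}$, where $\phi$ is a cutoff equal to $1$ near $0$ and supported in that collar. For small $x_0$, the gradient flow of $x$ gives (1.4), with the same kind of bounds. The collar has finite volume for $x^2g$, so $\hat g$ has finite volume. Part (b) follows from (1.5). ∎

From now on $\bar g=x^2g$. It is a complete metric on the manifold with boundary $\bar X=X\cup M$, and each $X_\epsilon$ has finite $g$-volume. On the collar let $\nu=-x\partial_x$, the unit gradient of $-\log x$. The shape operator of the level sets is
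$$
S=I-\tfrac x2\,g_x^{-1}\partial_xg_x.\tag{1.6}
$$
We shrink $x_0$ so that $1/2\le S\le2$.

The Taylor expansion of $g_x$ is computed pointwise on $M$ from the Einstein equation, so the result of Graham [G] applies:
$$
g_x=\hat g+g^{(2)}x^2+\dots+g^{(n-1)}x^{n-1}+g^{(n)}x^n+O(x^{n+1}),\qquad\operatorname{tr}_{\hat g}g^{(n)}=0,\tag{1.7}
$$
where only even powers occur below $x^n$. Hence $J=dv_{g_x}/dv_{\hat g}$ has no odd Taylor terms of degree at most $n$. The coefficients and the remainder are uniformly bounded, and $M$ has finite volume. Integrating $x^{-n-1}J$ gives
$$
\operatorname{Vol}_g(X_\epsilon)=a_0\epsilon^{-n}+a_2\epsilon^{2-n}+\dots+a_{n-1}\epsilon^{-1}+V+O(\epsilon).\tag{1.8}
$$
We call $V$ the **renormalized volume**. If $M$ is empty, it is the volume of $X$.

Two choices of $x$ can have unbounded ratio, so the usual proof that $V$ is independent of the choice does not apply. We will obtain this independence from the Gauss–Bonnet formula.

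Finally we recall the integrand. For a curvature-type tensor $R$, let
$$
\operatorname{Pf}_k(R)=\frac1{4^kk!}\,\delta^{a_1\dots a_{2k}}_{b_1\dots b_{2k}}R_{a_1a_2}{}^{b_1b_2}\cdots R_{a_{2k-1}a_{2k}}{}^{b_{2k-1}b_{2k}},
$$
where $\delta$ is the generalized Kronecker symbol. The Euler density is $e=(2\pi)^{-m}\operatorname{Pf}_m(Rm)$. We write $W$ for the Weyl tensor and $\Delta=\nabla^a\nabla_a$.

**Theorem 1.4** ([CKLTY-1, section 3]). *For $2\le k\le m$ there is a scalar $\mathcal P_k$, polynomial in the curvature and its covariant derivatives, such that $\mathcal P_k\,dv$ is pointwise conformally invariant in dimension $n+1$, and*
$$
\mathcal P_k=\prod_{j=k}^{m-1}\big(\Delta+2j(n-2j)\big)\operatorname{Pf}_k(W)\qquad\text{whenever }\operatorname{Ric}=-ng.
$$

Following [CKLTY-1], we set
$$
\mathcal W_{n+1}=(2\pi)^{-m}\sum_{k=2}^m(-2)^{k-m}\frac{(k-1)!}{(m-1)!}\,\mathcal P_k.\tag{1.9}
$$

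## 2. The Euler number of a conformally finite manifold

We will often use Gaffney's form of the divergence theorem. On a complete manifold, possibly with boundary, the theorem holds for a vector field that is integrable and has integrable divergence and boundary values. One proves this with cutoffs whose gradients tend uniformly to zero.

Chern [C] associates to a unit vector field $\tau$ a vector field $\Pi(\tau)$ with
$$
\operatorname{div}\Pi(\tau)=-e.
$$
It is a universal polynomial in $\tau$, $\nabla\tau$ and $Rm$, and each of its terms contains $\nabla\tau$. Suppose $\tau$ is defined near the boundary of a compact domain $D$. Then $\int_De$ plus the outward flux of $\Pi(\tau)$ is the total index of an extension of $\tau$ to $D$.

We need a version of this index for noncompact domains. First, $e$ is integrable on every subset of $X$ of finite volume. Indeed, the curvature of $g$ is bounded on the collar, while on $X_{x_0}$ we have $|Rm|_g\le Cx^2$ and hence $|e|\,dv_g\le C\,dv_{\bar g}$.

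Let $\tau$ be a unit vector field on an open set $O$ on which $Rm$ and $\nabla\tau$ are bounded. A *cutoff for $\tau$* is a smooth function $\eta:X\to[0,1]$ with bounded gradient, with support of finite volume, and with $\operatorname{supp}(1-\eta)\subset O$. If one exists, put
$$
\operatorname{Ind}(\tau)=\int_X\big(\eta e-\langle\nabla\eta,\Pi(\tau)\rangle\big)\,dv_g.
$$
The integrands for two cutoffs differ by $-\operatorname{div}((\eta-\eta')\Pi(\tau))$, so the choice of $\eta$ does not matter. If $X\setminus O$ is compact, this is the usual total index. For the field $\nu$ of section 1, the divergence theorem gives
$$
\operatorname{Ind}(\nu)=\int_{X_\epsilon}e\,dv_g+\int_{\partial X_\epsilon}\langle\Pi(\nu),\nu\rangle\qquad(0<\epsilon<x_0).\tag{2.1}
$$

**Lemma 2.1.** *The number $\chi_*(X,g):=\operatorname{Ind}(\nu)$ depends only on $g$.*

*Proof.* Let $x_1,x_2$ be two functions as in Proposition 1.3, with fields $\nu_1,\nu_2$. Apply Lemma 1.1 to a constant multiple $v$ of $1/x_i$. In the collar $\nabla v=v\nu_i$. So wherever $x_i$ is small, a geodesic from $o$ makes an acute angle $\theta_i$ with $\nu_i$, and
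$$
\sin^2\theta_i\le Cx_i.
$$
Put $y=x_1+x_2$. For small $\epsilon$, both fields are defined on $O=\{y<\epsilon\}$, and comparison with one geodesic from $o$ gives $\langle\nu_1,\nu_2\rangle\ge0$ there. Moreover $|\nabla\log y|\le1$ on $O$, and $\{y\ge t\}$ has finite volume for each $t>0$.

Normalizing a convex combination with coefficients depending on $y$, we obtain a unit field $\tau$ on $O$ with bounded derivative. We take it equal to $\nu_1$ for $y\ge\epsilon/2$ and to $\nu_2$ for $y\le\epsilon/4$. A cutoff $\eta(y)$ that varies only in $\epsilon/2<y<\epsilon$ shows that $\operatorname{Ind}(\tau)=\operatorname{Ind}(\nu_1)$. One that varies only in $\epsilon/8<y<\epsilon/4$ shows that $\operatorname{Ind}(\tau)=\operatorname{Ind}(\nu_2)$. ∎

To interpret $\chi_*$, replace $\bar g$ on the collar by $\check g=dx^2+g_{f(x)}$. Here $f:[0,x_0]\to[0,x_0]$ is smooth, vanishes near $0$, and equals $x$ for $x\ge x_0/2$. Then $\check g$ extends to the double $N$ of $\bar X$ along $M$, as a complete metric of finite volume and bounded curvature.

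An exhaustion of $\bar X$ by compact domains $K_j$ is *good* if their doubles have smooth boundaries, with uniformly bounded second fundamental forms and with boundary volumes tending to zero.

**Proposition 2.2.** *Good exhaustions exist. For each of them and all large $j$,*
$$
\chi_*(X,g)=\frac12\int_Ne_{\check g}\,dv_{\check g}=\chi(K_j).\tag{2.2}
$$
*In particular $\chi_*(X,g)$ is an integer.*

*Proof.* Let $u$ be a positive function of $x$, constant near $0$ and equal to $x$ for $x\ge x_0/2$. The metric $g'=u^{-2}\check g$ agrees with $g$ on $X_{x_0/2}$ and is a product near $M$. Apply the divergence theorem on $\{x\le x_0/2\}$ to Chern's field for the $g'$-unit normal of the level sets. This field vanishes near $M$, so (2.1) gives
$$
\chi_*=\int_{\bar X}e_{g'}\,dv_{g'}.
$$
The Euler forms of $g'$ and $\check g$ differ by the differential of a transgression form. That form is polynomial in $d\log u$, $\check\nabla d\log u$ and the curvature of $\check g$. It is therefore bounded for $\check g$, and its differential integrates to zero over $N$. This proves the first equality.

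The chopping theorem [CG-3] states the following. In a complete manifold of bounded curvature, between a set $A$ and its unit neighborhood $A'$ there is a smooth domain $U$ with
$$
|II_{\partial U}|\le C,\qquad\operatorname{Vol}(\partial U)\le C\operatorname{Vol}(A'\setminus A).
$$
The constant depends only on the dimension and the curvature bound, and $U$ may be chosen invariant under the isometries preserving $A$. Applying this to large reflection-invariant compact subsets of $N$ gives a good exhaustion.

Now take any good exhaustion. Let $N_j$ be the double of $K_j$, and let $M_j=K_j\cap M$. The boundary term in the Gauss–Bonnet formula for $N_j$ tends to zero, so $\chi(N_j)=2\chi_*$ for large $j$. Since $n$ is odd,
$$
\chi(N_j)=2\chi(K_j)-\chi(M_j),\qquad2\chi(M_j)=\chi(\partial M_j).
$$
By symmetry, $\partial N_j$ meets $M$ orthogonally and contains $\partial M_j$ as a totally geodesic hypersurface. On $\partial N_j$, near $\partial M_j$, the signed distance to $M$ has bounded Hessian, and it has unit gradient along $\partial M_j$. Its gradient flow gives a collar of uniform width and bounded distortion. Hence $\operatorname{Vol}(\partial M_j)\le C\operatorname{Vol}(\partial N_j)\to0$. The closed manifolds $\partial M_j$ have uniformly bounded curvature, so $\chi(\partial M_j)=0$ for large $j$. This gives (2.2). ∎

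## 3. Chern–Gauss–Bonnet formula in even dimensions

Substituting $R_{ab}{}^{cd}=W_{ab}{}^{cd}-\delta_{ab}^{cd}$ in the Pfaffian gives
$$
(2\pi)^me=(-1)^mn!!+\sum_{k=2}^m(-1)^{m-k}(n-2k)!!\operatorname{Pf}_k(W),
$$
with $(-1)!!=1$. We have $c_n=(-1)^mn!!/(2\pi)^m$ and
$$
\prod_{j=k}^{m-1}2j(n-2j)=2^{m-k}\frac{(m-1)!}{(k-1)!}\,(n-2k)!!.
$$
Comparison with (1.9) yields the pointwise identity
$$
e=c_n+\mathcal W_{n+1}+\Delta\Phi,\tag{3.1}
$$
where $\Phi$ is a universal linear combination of the functions $\Delta^j\operatorname{Pf}_k(W)$ with $k\ge2$ and $j+k\le m-1$.

Let $\mathcal E$ be the algebra of uniformly smooth functions on $[0,x_0]\times M$ whose Taylor series in $x$ has no odd terms of degree at most $n$. We saw that $J\in\mathcal E$.

**Lemma 3.1.** *The functions $\nu\Phi$ and $\langle\Pi(\nu),\nu\rangle$ belong to $\mathcal E$.*

*Proof.* By (1.7), $\bar g$ is invariant under $x\mapsto-x$ modulo $O(x^n)$. So $\operatorname{Pf}_k(W)_{\bar g}$ is even modulo $O(x^{n-2})$. For $k\ge2$ it follows that $\operatorname{Pf}_k(W)_g=x^{2k}\operatorname{Pf}_k(W)_{\bar g}$ lies in $\mathcal E$. The operators $x\partial_x$ and
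$$
\Delta=(x\partial_x)^2-n\,x\partial_x+(x\partial_x\log J)\,x\partial_x+x^2\Delta_{g_x}
$$
preserve $\mathcal E$. This proves the first assertion.

By the Gauss equation, $\langle\Pi(\nu),\nu\rangle$ is an invariant polynomial $Q(S,x^2Rm(g_x))$, where the curvature is regarded as a $(2,2)$-tensor. The second argument has no odd terms of degree at most $n$. By (1.6), the only such term in $S$ is $-\frac n2x^n\hat g^{-1}g^{(n)}$. Its contribution is given by the derivative of $Q$ in the first variable at $(I,0)$. That derivative is an invariant linear functional, hence a multiple of the trace, and the trace vanishes by (1.7). ∎

**Theorem 3.2.** *Let $n\ge3$ be odd, and let $(X^{n+1},g)$ be a conformally finite Einstein manifold. Then $\mathcal W_{n+1}$ is absolutely integrable, the renormalized volume depends only on $g$, and*
$$
\int_X\mathcal W_{n+1}\,dv_g+(-1)^{\frac{n+1}2}\frac{\Gamma(\frac{n+2}2)}{\pi^{\frac{n+2}2}}\,V(X,g)=\chi_*(X,g).\tag{3.2}
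$$
*The right side is the Euler characteristic of every sufficiently large member of any good exhaustion.*

*Proof.* By Theorem 1.4, the density $\mathcal W_{n+1}\,dv$ may be computed with $\bar g$. It is integrable by (1.1).

We next justify the divergence theorem for $\Delta\Phi$ on $X_\epsilon$. We have
$$
\Delta=x^2\big(\bar\Delta-(n-1)\langle d\log x,d\,\cdot\,\rangle_{\bar g}\big).
$$
By Proposition 1.3(b), on $X_\epsilon$ the function $\Delta^j\operatorname{Pf}_k(W)$ is $x^{2j+2k}$ times a function with bounded $\bar g$-derivatives. Since $2j+2k\le n-1$, the field $x^{1-n}\bar\nabla\Phi$ and its divergence are bounded for $\bar g$, even where $x$ is large. Moreover,
$$
\Delta\Phi\,dv_g=\operatorname{div}_{\bar g}(x^{1-n}\bar\nabla\Phi)\,dv_{\bar g}.
$$
The manifold $(X_\epsilon,\bar g)$ is complete, and both it and its boundary have finite volume. So the divergence theorem applies.

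Inserting (3.1) into (2.1), we obtain
$$
\chi_*=c_n\operatorname{Vol}_g(X_\epsilon)+\int_{X_\epsilon}\mathcal W_{n+1}\,dv_g+\epsilon^{-n}\int_M\Big[\big(\nu\Phi+\langle\Pi(\nu),\nu\rangle\big)J\Big]_{x=\epsilon}dv_{\hat g}.
$$
The bracket belongs to $\mathcal E$, and $M$ has finite volume. The last term is therefore a combination of negative odd powers of $\epsilon$, up to $O(\epsilon)$. Taking constant terms and using (1.8) gives (3.2).

By Lemma 2.1, the terms of (3.2) other than $V$ depend only on $g$. Hence so does $V$. The last assertion is Proposition 2.2. ∎

If $\bar X$ is compact, we may take $K_j=\bar X$, and (3.2) becomes (0.1).

## 4. Cusps and the Euler characteristic

We now compare $\chi_*$ with the topology of $X$ itself. For the next two lemmas assume that, for some constants $0<a\le b$,
$$
-b^2\le\sec_g\le-a^2\quad\text{outside a compact set }Z.\tag{4.1}
$$
The classical description of cusps [BGS] uses a negatively curved universal cover, which (4.1) does not provide. We adapt it by working on a space of short loops.

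Let $\ell(p)$ be the length of the shortest nontrivial geodesic loop at $p$. Fix a small $\mu\in(0,1)$ such that $\ell>\mu$ within distance $10$ of $Z$. We use the following standard facts from [BK] at points with $\ell\le\mu$.

A short loop at $p$ acts as a fixed point free local isometry of $(T_pX,\exp_p^*g)$. It varies smoothly with its base point, and its length is then a convex, $2$-Lipschitz function. Short loops can be multiplied, and the powers of a nontrivial loop are distinct as long as they remain short. If $\|\gamma\|$ denotes length plus holonomy angle, then $\|[\alpha,\gamma]\|\le C\|\alpha\|\,\|\gamma\|$.

It follows that a nontrivial loop $\alpha$ of least norm commutes with all loops of small norm. By compactness of the orthogonal group, a very short loop has a power of bounded order with small norm. So there is $\delta\in(0,\mu)$ with the following property.

$(*)$ Any two nontrivial loops $\gamma,\gamma'$ at $p$ of length less than $\delta$ are joined by a chain $\gamma,\gamma^k,\alpha,\gamma'^{k'},\gamma'$ of nontrivial loops of length less than $\mu$, in which consecutive terms commute.

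**Lemma 4.1.** *Let $T$ be a component of $\{\ell<\delta\}$ with $\inf_T\ell=0$. Then $T$ carries a unit vector field $\xi$ with the following properties.*

(a) *Its forward integral curves are geodesics, defined for all positive time. Along them, the length of every loop shorter than $\delta$ has negative derivative and tends to zero.*

(b) *Locally $\xi=\nabla h$, and $\xi$ is locally Lipschitz with constant $b$.*

(c) *If $\varphi_t$ is its flow, then $q\mapsto\varphi_{t-h(q)}(q)$ has local Lipschitz constant at most $e^{-a(t-h(q))}$ for $t>h(q)$.*

*Proof.* Consider the space of all nontrivial geodesic loops of length at most $\mu$, with arbitrary base point. Let $\Omega_\gamma$ be the component containing $\gamma$. The base point map identifies it locally with a convex sublevel set of the length. With the induced length metric, $\Omega_\gamma$ is complete, locally compact and locally CAT$(-a^2)$. Its universal cover $\tilde\Omega_\gamma$ is thus a proper CAT$(-a^2)$ space [BH].

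Let $\beta$ be a nontrivial loop of length at most $\mu$ that has the same base point as $\gamma$ and commutes with it. When $\gamma$ is moved along $\beta$, it returns to itself, and by convexity its length stays at most $\mu$. So $\beta$ lifts to a geodesic loop in $\Omega_\gamma$ and defines a nontrivial deck transformation $\hat\beta$. The transformation $\hat\gamma$ is central, because the loop defining it is given continuously at every point of $\Omega_\gamma$. Its displacement function is the length function of $\Omega_\gamma$.

A fixed point free isometry of a proper CAT$(-a^2)$ space is of one of two types. Either it has a unique axis, or it has a unique fixed point at infinity, toward which its displacement decreases to zero along geodesics. Commuting isometries of this kind share the axis or the fixed point. Accordingly, either $\gamma$ shortens to a closed geodesic, or there is a unique geodesic half-line along which it shrinks to zero. Following the displacement of $\hat\beta$ shows that $\beta$ is of the same type, with the same closed geodesic image or the same half-line.

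By $(*)$ and connectedness, all loops shorter than $\delta$ based in $T$ have the same type. In the first case they all shorten to multiples of one closed geodesic, and then $\inf_T\ell>0$. So the second case holds, and we let $\xi$ be the initial direction of the common half-line. Part (a) follows from convexity.

Locally $\xi=\nabla h$, where $-h$ is a Busemann function of $\tilde\Omega_\gamma$. On the interior of $\tilde\Omega_\gamma$, which is convex, this Busemann function is a limit of normalized distance functions $d$ with $0\le\nabla^2d\le b\coth(bd)$. This gives (b). Part (c) is the comparison estimate for projection onto a horoball. ∎

**Lemma 4.2.** *Such a component $T$ has finite Betti numbers, and $\chi(T)=0$.*

*Proof.* The function $h$ is globally defined on the universal cover of $T$. Suppose a deck transformation changes it by $s>0$. By Lemma 4.1(c), $d(\varphi_t(p),\varphi_{t+s}(p))=O(e^{-at})$. Then $\varphi_{js}(p)$ converges in $X$ as $j\to\infty$, although $\ell$ tends to zero along this sequence. This is impossible, so $h$ is defined on $T$.

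Consequently, any Lipschitz map of a compact connected polyhedron into $T$ can be deformed by the flow to a map with arbitrarily small Lipschitz constant. Its image then lies near a point $q$ with $B(q,\delta/4)\subset T$. We apply this three times.

- A sphere of dimension at least two, so deformed, lifts to $T_qX$ and contracts. Hence $T$ is aspherical.
- A disc, so deformed, also lifts. A nontrivial short geodesic loop deforms to a loop whose lift is not closed, so it bounds no disc in $T$. Hence $\pi_1(T)\ne1$.
- Finitely many loops can be deformed into an arbitrarily small ball about $q$. By the Margulis lemma [KW, Theorem 1], the loops in a sufficiently small ball generate a virtually nilpotent subgroup of $\pi_1(B(q,\delta/4))$. Hence every finitely generated subgroup of $\pi_1(T)$ is virtually nilpotent.

Thus $\pi_1(T)$ is an increasing union of nontrivial, torsion-free, finitely generated, virtually nilpotent groups $G_j$. Each is the fundamental group of a closed infranilmanifold of dimension between $1$ and $n+1$, so $\chi(G_j)=0$. These dimensions stabilize, after which $G_j$ has finite index in $G_{j+1}$. By transfer, the maps $H_*(G_j;\mathbb Q)\to H_*(G_{j+1};\mathbb Q)$ are then onto, and so they are eventually isomorphisms. Their direct limit is $H_*(T;\mathbb Q)$. ∎

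**Theorem 4.3.** *Let $n\ge3$ be odd, and let $(X^{n+1},g)$ be a conformally finite Einstein manifold. Assume one of the following.*

(a) *The sectional curvature lies between two negative constants outside a compact set.*

(b) *$X$ has the homotopy type of a finite complex, and some normal covering of $X$ has positive injectivity radius. (The covering condition holds if $\sec_g\le0$.)*

*Then the Betti numbers of $X$ are finite, and*
$$
\int_X\mathcal W_{n+1}\,dv_g+(-1)^{\frac{n+1}2}\frac{\Gamma(\frac{n+2}2)}{\pi^{\frac{n+2}2}}\,V(X,g)=\chi(X).\tag{4.2}
$$

*Proof.* (a) Take $\epsilon<x_0/10$ so small that $Y=X_\epsilon$ contains $o$ and is totally convex, as Lemma 1.1 permits. The unit neighborhood of $Y$ has finite volume, so $\ell\to0$ at infinity in $Y$. Choose $R$ with $\ell<\delta$ on $Y\setminus B(o,R)$. Minimizing geodesics to $o$ join each point of this set, within it, to the compact set $Y\cap\partial B(o,R)$. So finitely many components of $\{\ell<\delta\}$ cover $Y\setminus B(o,R)$.

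Let $T$ be the union of those among them on which $\inf\ell=0$. Then $Y\setminus T$ is compact, and Lemmas 4.1 and 4.2 apply to each component of $T$.

Choose a smooth function $\psi$ with $\psi'<0$ on $[0,\delta/2)$ and $\psi=0$ on $[\delta/2,\infty)$. For $p\in T$, let $F(p)$ be the sum of $\psi(\operatorname{length}\gamma)$ over the nontrivial geodesic loops at $p$. Extend $F$ by zero to $X$. It is smooth, and on $T$ it tends to infinity as $\ell\to0$. Where $F>0$ we have
$$
\xi F>0,\qquad\text{and}\qquad \nu F<0\ \text{ if }x\le2\epsilon.\tag{4.3}
$$
The first inequality is Lemma 4.1(a). For the second, the derivative of the length of $\gamma$ in the direction $\nu$ is $\int_\gamma\langle\nabla_{\dot\gamma}\nu,\dot\gamma\rangle$. This is positive because $S\ge1/2$ and a loop cannot be everywhere tangent to $\nu$.

Let $c>0$ be a regular value of $F|_{\partial Y}$, and put
$$
T'=\{F\ge c\},\qquad Y'=Y\cap\{F\le c\}.
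$$
Then $Y'$ is a compact manifold with corners. By (4.3), the flow of $\xi$ deformation retracts $T$ onto $T'$, and the flow of $-\nu$ deformation retracts $(X,T')$ onto $(Y,Y\cap T')$. Excision gives
$$
H_*(X,T')\cong H_*(Y',Y\cap\{F=c\}).
$$
With Lemma 4.2, this shows that $X$ has finite Betti numbers and that
$$
\chi(X)=\chi(Y',Y\cap\{F=c\}).\tag{4.4}
$$

We claim that $\langle\xi,\nu\rangle\le0$ on $T\cap\{x\le2\epsilon\}$. Otherwise the convex function $-\log x$ would grow at least linearly along an integral curve of $\xi$. That curve would have finite $\bar g$-length and would converge to a point of $M$. Near such a point $\ell$ is bounded below, contrary to Lemma 4.1(a).

By Lemma 4.1(b), mollification in tangent balls gives a smooth field $\xi'$ on $\{F>0\}$ that has bounded derivative and is as uniformly close to $\xi$ as we wish. Let $\theta(x)\in[0,1]$ equal $1$ for $x\le3\epsilon/2$ and $0$ for $x\ge2\epsilon$. By the claim, the field $\theta\nu-(1-\theta)\xi'$ has length at least $1/2$ on
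$$
O=\{x<3\epsilon/2\}\cup\{F>0\}.
$$
Its normalization $\tau$ has bounded derivative and agrees with $\nu$ for small $x$. Hence $\operatorname{Ind}(\tau)=\chi_*$.

On the other hand, $X\setminus O$ is a compact subset of the interior of $Y'$. So $\operatorname{Ind}(\tau)$ is the total index of an extension of $\tau$ over $Y'$. The field $\tau$ points out of $Y'$ along the face $\{x=\epsilon\}$. By (4.3), it points into $Y'$ along the compact face $Y\cap\{F=c\}$, provided $\xi'$ is close enough to $\xi$. The relative Poincaré–Hopf theorem identifies the index with the right side of (4.4). Thus $\chi_*=\chi(X)$, and Theorem 3.2 gives (4.2).

(b) We use the following theorem of Cheeger and Gromov ([CG-1], [CG-2]). Suppose a complete manifold of finite volume and bounded curvature has a normal covering with positive injectivity radius. Then the $L^2$-Betti numbers of the covering, defined by harmonic forms, are bounded by a constant times the volume and agree with the topologically defined ones. Their alternating sum $\chi^{(2)}$ is the integral of the Euler density.

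Extend the given covering to $\bar X$ and pull it back to the double $N$. At points over $X_{x_0/2}$, small $\check g$-balls of a fixed radius have volume bounded below. Indeed, by Proposition 1.3(b), on such a ball $\check g$ is uniformly equivalent to $\lambda^2g$ for a constant $\lambda\ge x_0/2$. Every other point lies within distance $x_0$ of one of these points. Since the curvature of $\check g$ is bounded, its injectivity radius on the covering is bounded below [CGT].

The theorem therefore applies to $N$, and also to $M$, near which $\check g$ is a product. We have $\chi^{(2)}(M)=0$ by the Hodge star, since $n$ is odd. We have $\chi^{(2)}(X)=\chi(X)$, since $X$ has finite homotopy type. Proposition 2.2 and the additivity of $\chi^{(2)}$ [L, Chapter 6] give
$$
2\chi_*=\chi^{(2)}(N)=2\chi^{(2)}(X)-\chi^{(2)}(M)=2\chi(X).\qquad∎
$$

**Corollary 4.4.** *A complete hyperbolic manifold $X^{n+1}$, with $n\ge3$ odd, is conformally finite if and only if it is geometrically finite. In that case*
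$$
V(X,g)=\frac{(-1)^{\frac{n+1}2}\pi^{\frac{n+2}2}}{\Gamma(\frac{n+2}2)}\,\chi(X).
$$

*Proof.* By Bowditch [Bo], each of the following is equivalent to geometric finiteness:

- a neighborhood of positive radius of the convex core has finite volume;
- $X$, together with its conformal boundary, is the union of a compact set and finitely many disjoint standard cusp regions.

In upper half-space coordinates $(t,y,z)\in[0,\infty)\times\mathbb R^{n-k}\times\mathbb R^k$, a standard cusp region of rank $k\ge1$ is a quotient of $\{r\ge r_0\}$, where $r^2=t^2+|y|^2$. The group consists of Euclidean isometries that preserve the subspace $\{t=0,\,y=0\}$ and act cocompactly on it. On this region take $\rho=t/r$. Then
$$
\rho^2g=\frac{dr^2+|dz|^2}{r^2}+g_{S^{n-k}}.
$$
This metric is locally symmetric, and it has finite volume because $\int^\infty r^{-k-1}dr<\infty$. Extending $\rho$ as a defining function over the compact part gives (1.1).

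Conversely, suppose $X$ is conformally finite. For small $\epsilon$, the set $X_\epsilon$ is nonempty and totally convex, so it contains the convex core. Its unit neighborhood has finite volume, so $X$ is geometrically finite.

The formula is (4.2) with $W=0$. ∎

In dimension four, when the conformal infinity is compact, our hypothesis asks only that the integral in the formula converge.

**Corollary 4.5.** *A conformally finite Einstein 4-manifold satisfies*
$$
\frac1{32\pi^2}\int_XW_{abcd}W^{abcd}\,dv_g+\frac3{4\pi^2}V(X,g)=\chi_*(X,g).
$$
*Hence $V\le\frac{4\pi^2}3\chi_*$, with equality exactly for geometrically finite hyperbolic manifolds.*

*Moreover, suppose that a complete 4-manifold with $\operatorname{Ric}=-3g$ has finitely many ends, each smoothly conformally compact or of finite volume. Then it is conformally finite if and only if $W\in L^2$.*

*Proof.* The first part follows from Theorem 3.2, the identity $\operatorname{Pf}_2(W)=\frac18W_{abcd}W^{abcd}$, and Corollary 4.4. It also shows that $W\in L^2$ is necessary.

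For sufficiency we use the theorem of Cheeger and Tian [CT]. There are universal constants $\varepsilon_0$ and $C$ such that, on such an Einstein 4-manifold and for $r\le1$, the bound $\int_{B(p,r)}|Rm|^2\le\varepsilon_0$ implies $|Rm|(p)\le Cr^{-2}$. On an end of finite volume, $W\in L^2$ implies $Rm\in L^2$. So the curvature is bounded there, and hence so are its derivatives. Take $\rho=1$ on these ends and a defining function on the others. ∎

We close with two limitations. First, we have not proved that $\chi_*=\chi(X)$ for every conformally finite Einstein manifold of finite topological type. It holds in the cases of Theorem 4.3, and whenever some good exhaustion consists of deformation retracts. In general our result is (3.2). Second, we have not verified the derivative bounds (1.1) for the metrics of [BR], which are constructed in weighted Hölder spaces.
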